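\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\DeclareMathOperator{\E}{E}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\RD}{\mathrm{RD}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\MT}{\mathrm{MT}}
\newcommand{\SW}{\mathrm{SW}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Why relative effect measures transport:\\ a model-free optimality theorem for the risk ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Analyses that extend trial results to a target population often assume that conditional risk ratios, rather than risk differences, are the same in both populations. Existing support for this choice is largely empirical or rests on a particular biological mechanism. Here, we give a justification that uses no outcome model. We let the populations differ through the adjusted covariates and, by a bounded amount, through an omitted variable that may modify the effect. For a treatment that raises risk in no stratum, we show that some set of fewer than $K$ covariates always reduces the bias from transporting the mean ratio to order $K^{-1/2}$, uniformly over such target populations. For binary outcomes we find the exact asymptotic worst-case bias. Its constant is $pI(\rho)$ for the risk ratio and the strictly larger $I(p\rho)$ for the risk difference, where $p$ is the control risk, $\rho$ is the relative risk reduction, and $I$ is the normal density at a normal quantile. No method improves on $pI(\rho)$, and the risk ratio is the only smooth effect measure that attains it for all $p$ and $\rho$. We then extend the rate guarantee to treatments that may help or harm, using the switch relative risk. Last, for outcomes with independent causes, we give a sharp threshold above which the ratio transports better than the difference on average, however the causes interact.
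\end{abstract}

\section*{INTRODUCTION}

Which effect measure should be carried from a trial to a new population? The question goes back at least to Sheps \cite{sheps}, and the usual clinical answer is the risk ratio \cite{glasziou}. Dahabreh, Robertson, and Steingrimsson \cite{drs} obtained identification results under transportability of conditional relative effect measures, building on \cite{huitfeldt2019}. Later work supplied efficient estimators \cite{wang} and methods for failure-time outcomes \cite{robertson}. These methods take the choice of scale as given. The choice matters because ratios and differences can rarely both be transportable, yet the authors of \cite{drs} saw no general logical ground for favoring the ratio.

The available arguments do not settle the matter. Surveys of meta-analyses reject homogeneity more often for differences than for ratios \cite{engels,deeks}, but Poole, Shrier, and VanderWeele \cite{poole} pointed out that this may reflect differences in power. Mechanistic arguments derive a stable ratio from monotonicity together with independence or invariance assumptions about the determinants of response \cite{huitfeldt2018,cinelli,living}; assumptions of this kind largely exclude the effect modification that is in question. Colnet et al.\ \cite{colnet} compared the covariates needed for exact generalization and found an advantage for the risk difference outside such special models.

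Here, we compare effect measures by the bias they incur when no transportability assumption holds exactly. We show that the conditional mean ratio can always be made approximately transportable with a number of covariates that does not depend on how rare the outcome is or how much the baseline mean varies. We then show that the risk ratio is asymptotically minimax among all methods, and uniquely so among smooth effect measures. These results assume that treatment raises risk in no stratum. We next remove that assumption and obtain a guarantee for the switch relative risk. Last, we give a comparison that holds for every outcome mechanism with independent causes, rather than for the worst one. All proofs are in the Appendix.

\section*{STUDY DESIGN, NOTATION, AND CAUSAL ESTIMANDS}

\paragraph{Study design:} We use the non-nested design of \cite{drs}. A randomized trial ($S=1$) compares an experimental treatment ($A=1$) with a control treatment ($A=0$). A separate sample is drawn from a target population ($S=0$) that receives the control treatment. The potential outcomes $Y^0$ and $Y^1$ are non-negative with finite means. Expectations that do not mention $S$ refer to the trial population.

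\paragraph{Data:} Let $Z=(Z_j)_{j\in J}$ be a finite collection of baseline variables, measured or not. They may take values in any spaces and may be arbitrarily dependent. For $T\subseteq J$, adjusting for $T$ means using the covariates $X=Z_T$. Write $\mu_a=\E[Y^a|Z]$ and
\[
p_T=\E[\mu_0|X],\qquad q_T=\E[\mu_1|X],\qquad g_T=\E[Y^0|X,S=0].
\]
The marginal means in the trial are $p=\E[\mu_0]>0$ and $q=\E[\mu_1]$. The relative risk reduction is $\rho=1-q/p$.

\paragraph{Causal estimands:} We study bias for $\E[Y^1|S=0]$. Because $\E[Y^0|S=0]$ is identified, this is also the bias for the average treatment effect in the target population. Dividing it by $\E[Y^0|S=0]$ gives the bias for the causal mean ratio.

\paragraph{Transport rules:} A transport rule $G(y_0,y_1,y)$ predicts the treated mean in a stratum of the target population. Its arguments are the control and treated means $y_0,y_1$ in the same stratum of the trial, and the control mean $y$ in the target. We require only that $G(y_0,y_1,y_0)=y_1$. The rule yields the functional
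\[
\psi_G=\E\big[G(p_T,q_T,g_T)\,\big|\,S=0\big].
\]
Transporting the ratio, the difference, or the treated mean itself corresponds to
\[
G_{\RR}=y\,y_1/y_0,\qquad G_{\RD}=y+y_1-y_0,\qquad G_{\MT}=y_1,
\]
with $0/0=1$. The functional $\psi_{\RR}$ is the one studied in \cite{drs,wang}. More generally, an effect measure $m(y_0,y_1)$ defines a rule by solving $m(y,G)=m(y_0,y_1)$ for $G$, with any convention where there is no solution. The odds ratio gives the rule $G_{\OR}$.

\section*{TREATMENTS THAT DO NOT RAISE RISK}

\subsection*{Conditions}

\noindent\emph{(A1) Identification of the inputs:} consistency, randomization, and positivity of treatment hold in the trial, and the target population receives the control treatment. Thus $p_T$, $q_T$, and $g_T$ are identified when $X$ is measured.

\medskip\noindent\emph{(A2) Exchangeability in expectation given all variables:} $\E[Y^a|Z,S=0]=\mu_a$ for $a=0,1$.

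\medskip\noindent\emph{(A3) Bounded selection on an omitted variable:} the law of $Z$ in the target population has a bounded density $L$ with respect to its law in the trial population. For some $j\in J$, $L$ is a function of $(X,Z_j)$, and
\[
\big|L-\E[L|X]\big|\le\gamma .
\]

\noindent\emph{(A4) No harm on average in any stratum:} $\mu_1\le\mu_0$ almost surely.

\paragraph{Reasoning about the conditions:} None of these conditions favors a scale. Condition (A2) is mild because $Z$ may contain unmeasured variables, including the potential outcomes. Condition (A3) is a density-ratio sensitivity model, similar to those in \cite{tan,nie}. It allows a shift in $X$ of any size and bounds only the part of the shift that $X$ does not explain. It places no limit on how strongly $Z_j$ predicts the outcome or modifies the effect. Condition (A4) is implied by individual-level monotonicity and is removed in the next section.

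\paragraph{Measuring bias:} Let $b_G(T,j)$ be the supremum of $|\psi_G-\E[Y^1|S=0]|$ over the target populations satisfying (A2) and (A3) with omitted variable $Z_j$. Let
\[
B_G(T)=\max_{j\in J}b_G(T,j).
\]
A small value of $B_G(T)$ means that adjusting for $T$ works for all these target populations at once.

\subsection*{Approximate transportability of the mean ratio}

For $t\in[0,1]$, define
\[
\nu_K(t)=\frac1K\sup\sum_{k=1}^K\E|M_k-M_{k-1}|,
\]
where the supremum is over martingales with values in $[0,1]$ and $M_0=t$. Let $I(t)=\varphi(\Phi^{-1}(t))$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function, with $I(0)=I(1)=0$. Mertens and Zamir \cite{mz} proved that
\begin{equation}\label{eq:mz}
\sqrt K\,\nu_K(t)\longrightarrow I(t)\qquad\text{as }K\to\infty.
\end{equation}

\begin{theorem}\label{thm:upper}
Suppose that (A1) through (A4) hold, and let $K\ge1$.
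\begin{enumerate}
\item[(a)] For every list $j_1,\dots,j_K$ of indices, with $T_k=\{j_1,\dots,j_k\}$,
\begin{equation}\label{eq:avg}
\frac1K\sum_{k=0}^{K-1}b_{\RR}(T_k,j_{k+1})\le\gamma p\,\nu_K(\rho)\le\gamma p\sqrt{\frac{\rho(1-\rho)}K}.
\end{equation}
\item[(b)] There is a set $T$ with $|T|<K$ and $B_{\RR}(T)\le\gamma p\,\nu_K(\rho)$.
\item[(c)] No such guarantee holds for the difference. For $\gamma\le1$ and any $0<q<p$, there is a trial population with these marginal means in which $B_{\RD}(T)\ge\gamma(p-q)$ for every $T$ with $|T|<K$. Its outcome can be taken to be a count, or binary if $p\le2^{-K}$.
\end{enumerate}
\end{theorem}

The reason is short. Weight each individual by $\mu_0$; for a binary outcome, this means sampling among those who would be cases under control. Under this weighting the conditional mean ratio is a martingale as covariates are added, and it stays in $[0,1]$. It therefore cannot keep changing. The conditional difference is a martingale under the unweighted distribution, but it can keep changing, in proportion to its size, for as long as the baseline mean does.

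Part (b) gives a precise form to the belief that few covariates modify relative effects \cite{drs,robertson}. Part (a) needs no special choice of covariates: along any list, the next variable can do little damage at most stopping points. The proof also bounds the mean absolute error of the stratum-specific predictions in the target population, so the result does not rely on cancellation across strata. To allow $n$ omitted variables, apply the theorem to the collection of all $n$-tuples of variables; the adjustment set then contains at most $n(K-1)$ variables.

The theorem also describes the bias of the difference in each individual population, because
\[
\psi_{\RD}-\psi_{\RR}=\E\big[(1-q_T/p_T)(g_T-p_T)\,\big|\,S=0\big]
\]
when $p_T>0$. For the set in part (b), the bias from transporting the difference equals this identified quantity, up to $\gamma p\,\nu_K(\rho)$.

\subsection*{Can any other effect measure do as well?}

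Now let the outcome be binary, and fix $0<q<p<1$ and $0<\gamma\le1$. Define
\[
R_K(G)=\sup\ \min_{|T|<K}B_G(T),
\]
where the supremum is over all trial populations, with any finite collection of variables, that satisfy (A4) and have marginal risks $p$ and $q$. Each rule is thus allowed its own best adjustment set.

We define $R_K$ in the same way for an arbitrary \emph{method}. By this we mean any function of $T$, of the full law of $(Z,Y^0,Y^1)$ in the trial population, and of the law of $(X,Y^0)$ in the target population.

\begin{theorem}\label{thm:minimax}
As $K\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] \emph{Exact constants:}
\[
\sqrt K R_K(\RR)\to\gamma\,pI(\rho),\qquad
\sqrt K R_K(\RD)\to\gamma\,I(p\rho),\qquad
\sqrt K R_K(\MT)\to\gamma\,I(q).
\]
The first limit is strictly smaller than the other two.
\item[(b)] \emph{Optimality:} every method has $\liminf\sqrt K R_K\ge\gamma\,pI(\rho)$.
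\item[(c)] \emph{Uniqueness:} let the rule $G$ be continuously differentiable near $(p,q,p)$, with $\partial_yG(p,q,p)\ne q/p$. Then
\[
\liminf\sqrt K R_K(G)>\gamma\,pI(\rho).
\]
Consequently, let $m$ be a continuously differentiable effect measure on $\{0<y_1<y_0<1\}$ with $\partial m/\partial y_1\neq0$. If $m$ attains the bound in (b) for all $(p,q)$, then $m$ is a function of $y_1/y_0$.
\item[(d)] \emph{The odds ratio:} $\liminf R_K(\OR)>0$.
\end{enumerate}
\end{theorem}

By part (a), the number of covariates needed to guarantee a small bias is proportional to the square of the limiting constant. Table~\ref{tab} gives examples. For fixed $\rho$, the factor by which the risk difference needs more covariates than the risk ratio grows like $2\rho^2I(\rho)^{-2}\log(1/p)$ as $p\to0$.

\begin{table}[ht]
\centering
\caption{Number of covariates needed to guarantee a given bias, relative to the number needed by the risk ratio, as the bias tends to zero. The marginal risk ratio is $0.75$.}\label{tab}
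\begin{tabular}{lccc}
\toprule
Control risk $p$ & 0.20 & 0.05 & 0.01\\
\midrule
Transporting the risk difference & 2.6 & 4.1 & 6.0\\
Transporting the treated risk & 13 & 26 & 42\\
\bottomrule
\end{tabular}
\end{table}

The proofs also give bounds for finite $K$. For example, when $p=0.05$, $\rho=0.25$, and $K=10$, they give $R_K(\RR)\le0.55\,\gamma(p-q)$ and $R_K(\RD)\ge0.78\,\gamma(p-q)$. We do not claim this ordering for every $K$; the advantage of the ratio accumulates as covariates are added.

Part (d) is driven by strata in which the outcome is almost certain under control. It does not conflict with the near agreement of odds ratios and risk ratios when all risks are small.

\section*{TREATMENTS THAT MAY HELP OR HARM}

\subsection*{The switch relative risk}

Sheps \cite{sheps} proposed the risk ratio for treatments that lower risk and the survival ratio for those that raise it. The switch relative risk \cite{vdl,living} makes this choice within each stratum:
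\[
G_{\SW}=
\begin{cases}
y\,y_1/y_0,& y_1\le y_0,\\
1-(1-y)(1-y_1)/(1-y_0),& y_1>y_0.
\end{cases}
\]
Let $r=\E[(\mu_0-\mu_1)_+]$ and $h=\E[(\mu_1-\mu_0)_+]$ be the total benefit and the total harm in the trial population. The rule does not require knowledge of either.

\begin{theorem}\label{thm:switch}
Let the outcome be binary with $0<p<1$, and suppose that (A1) through (A3) hold. Parts (a) and (b) of Theorem~\ref{thm:upper} hold for $G_{\SW}$ with the bound
\begin{equation}\label{eq:switch}
\gamma\left\{p\,\nu_K(r/p)+9h\sqrt{\frac{2\log(2/h)}{K}}\right\},
\end{equation}
where the second term is zero if $h=0$. They also hold with $(1-p,h,r)$ in place of $(p,r,h)$.

Conversely, let $\gamma\le1$ and $r/p+h/(1-p)<1$, and define $R_K$ over the trial populations with the given $(p,r,h)$. Then every method has
\[
\liminf\sqrt K R_K\ge\gamma\Big\{pI\Big(\frac rp\Big)+(1-p)I\Big(\frac h{1-p}\Big)\Big\}.
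\]
\end{theorem}

The rate $K^{-1/2}$ therefore holds for every treatment. The constant is exactly optimal when $h=0$ or $r=0$. For fixed $p$ and small $h$, the extra term in \eqref{eq:switch} has the unavoidable order $h\sqrt{\log(1/h)/K}$. Exchanging the outcome labels in Theorem~\ref{thm:minimax} shows that the survival ratio is the unique minimax effect measure for treatments that lower risk in no stratum. Thus both halves of Sheps' recommendation follow from the direction of the effect, with no independence assumption.

\subsection*{What if we ask about a given mechanism rather than the worst one?}

For a given outcome mechanism, some particular treatment and target population may favor the difference. We now show that the ratio is nonetheless better on average when the outcome has enough independent causes. In this subsection, treatment acts by changing the distribution of one of the causes. We replace (A2) through (A4) with the following conditions.

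\medskip\noindent\emph{(B1) Independent causes:} under control in the trial population, $Z_1,\dots,Z_N$ are independent. The mean outcome given these causes is the same function $\mu_0(Z)\ge0$ in both populations and under both treatments. This function is arbitrary.

\medskip\noindent\emph{(B2) Shifts in causes:} each cause has a score $\ell_j(Z_j)$ with mean zero and $|\ell_j|\le1$. Treatment multiplies the density of a cause $Z_i$ by $1+\gamma_1\ell_i$. Membership in the target population multiplies the density of another cause $Z_j$ by $1+\gamma_2\ell_j$. Here $0<\gamma_1,\gamma_2\le1$.

\medskip\noindent\emph{(B3) No privileged cause:} the adjustment set $T$, of size $k$, and the distinct indices $i,j\notin T$ are chosen uniformly at random.

\medskip
We score every rule by the same loss,
\[
M_k(G)=\E\left[\frac{\{G(p_T,q_T,g_T)-\E[Y^1|X,S=0]\}^2}{p_T}\right],
\]
averaging over $X$ and $(T,i,j)$. Strata with $p_T=0$ contribute zero. For $k=0$ this is mean squared error, up to a constant. Define
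\[
D^2=\sum_{j=1}^N\big(\E[\ell_j\mu_0]/p\big)^2 .
\]
For a binary outcome, $D$ is the distance between the mean scores of the cases and of the population. It depends only on marginal associations, and any measured subset of the causes bounds it from below.

\begin{theorem}\label{thm:causes}
Suppose that (B1) through (B3) hold.
\begin{enumerate}
\item[(a)] If $(1-k/N)D^2>2$, then $M_k(\RR)<M_k(\RD)$.
\item[(b)] If $K\geq1$ and $t=K/N$ satisfies $(1-t)D^2>2$, then
\[
\frac1K\sum_{k=0}^{K-1}\frac{M_k(\RR)}{M_k(\RD)}\le\frac1{t\{D^2-2/(1-t)\}}.
\]
\item[(c)] The constant $2$ in (a) cannot be lowered, and the order $D^{-2}$ in (b) cannot be improved.
\end{enumerate}
\end{theorem}

For example, a binary cause with prevalence one half that doubles the marginal risk contributes $1/9$ to $D^2$. Nineteen such causes ensure that the unadjusted ratio transports better than the unadjusted difference on average, however they interact. As $D$ grows, part (b) shows that the error of the conditional ratio becomes negligible next to that of the conditional difference, for most sizes of the adjustment set. Neither statement restricts the sign of the effect, and both hold for arbitrarily weak treatments.

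\section*{ESTIMATION \& INFERENCE}

No new estimator is needed, because $\psi_{\RR}$ can be estimated as in \cite{drs,wang}. Theorem~\ref{thm:upper} adds a way to calibrate a sensitivity analysis. Suppose that $K$ covariates are measured. In the spirit of \cite{altonji}, suppose also that the omitted variable is no more consequential than the measured ones were, on average, when each was added. That is, $b_{\RR}(T_K,j)$ is at most the left side of \eqref{eq:avg}. Under this additional, untestable assumption,
\[
\big|\psi_{\RR}-\E[Y^1|S=0]\big|\le\gamma\sqrt{q(p-q)/K}.
\]
A confidence interval for $\psi_{\RR}$ can be widened by this amount, after allowing for sampling error in the two marginal means of the trial.

\section*{DISCUSSION}

We compared effect measures by their error in predicting the same quantity, which avoids the objection that heterogeneity on different scales is not comparable \cite{poole}. Our conclusions do not contradict those of \cite{colnet}. That work asks which covariates suffice for exact generalization, whereas we ask how many are needed to bound the bias. A familiar argument against the risk difference is that a constant difference can produce impossible risks \cite{schmidt}. That argument shows that the difference must sometimes vary. Theorem~\ref{thm:upper} shows that the ratio must be nearly stable at most levels of adjustment, and Theorem~\ref{thm:minimax} shows that no method has a better asymptotic guarantee.

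Several ingredients are classical. The weights that make the ratio a martingale are its standardization weights \cite{miettinen}. The constant $I$ for the variation of a martingale is due to Mertens and Zamir \cite{mz}, and entropy bounds for that variation appear in \cite{neyman}. The greedy choice of covariates is the usual argument for weak regularity lemmas \cite{frieze}, and related ideas underlie the target-independent estimation of means in \cite{kim}. The proof of Theorem~\ref{thm:causes} combines the case-only view of multiplicative interaction \cite{piegorsch} with a relative-error form of the pinning argument of \cite{montanari,raghavendra}. To our knowledge, the optimality and uniqueness of the risk ratio, the guarantee for the switch relative risk, and the threshold in Theorem~\ref{thm:causes} are new.

The results have limits. The set in Theorem~\ref{thm:upper}(b) may contain variables that were not measured. The bounds do not imply exact transportability, and they do not protect against a single strong modifier that is left out of a given analysis. Theorem~\ref{thm:minimax} concerns worst-case bias for large $K$, and Theorem~\ref{thm:causes} concerns an average over causes. We have not found the exact minimax constant when benefit and harm are both present.

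In summary, the preference for relative effect measures has a basis that does not depend on an outcome model. Knowledge of a specific mechanism can override it. When only the direction of the effect is known, the risk ratio or the survival ratio needs asymptotically the fewest covariates to guarantee a given accuracy.

\section*{APPENDIX}

For a sequence $(u_k)$, write $\Delta u_k=u_{k+1}-u_k$. Sums over $k$ run from $0$ to $K-1$. By \emph{signs} we mean independent uniform variables on $\{-1,1\}$.

\subsection*{Three lemmas}

\begin{lemma}\label{lem:bias}
Let $G(y_0,y_1,y)=y_1+\sigma(y_0,y_1)(y-y_0)$, and suppose that $\sigma_T=\sigma(p_T,q_T)$ is bounded. Put
\[
\xi=(q_{T\cup\{j\}}-q_T)-\sigma_T(p_{T\cup\{j\}}-p_T).
\]
Under (A2) and (A3),
\[
\E\Big[\big|G(p_T,q_T,g_T)-\E[Y^1|X,S=0]\big|\,\Big|\,S=0\Big]\le\gamma\E|\xi|.
\]
In particular, $b_G(T,j)\le\gamma\E|\xi|$.
\end{lemma}

\begin{proof}
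Let $w=\E[L|X]$, the density ratio of $X$. By (A2), $wg_T=\E[L\mu_0|X]$ and $w\E[Y^1|X,S=0]=\E[L\mu_1|X]$. Because $L$ is a function of $(X,Z_j)$ and $\E[\xi|X]=0$,
\[
w\{\E[Y^1|X,S=0]-G(p_T,q_T,g_T)\}=\E[L\xi|X]=\E[(L-w)\xi|X].
\]
Take absolute values and expectations, and use $|L-w|\le\gamma$.
\end{proof}

\begin{lemma}\label{lem:var}
Let $0\le s_k\le u_k$ be martingales in the same filtration, with $s_0$ and $u_0>0$ constant. Put $t_k=s_k/u_k$, with $t_k=0$ when $u_k=0$. Then
\[
\sum_k\E|\Delta s_k-t_k\Delta u_k|\le u_0K\nu_K(t_0).
\]
Moreover, $\nu_K(t)\le\sqrt{t(1-t)/K}$ and $\nu_K(t)\le t\sqrt{2\log(1/t)/K}$.
\end{lemma}

\begin{proof}
Let $Q$ have density $u_K/u_0$. By Bayes' rule, $t_k=\E_Q[t_K|\mathcal F_k]$, so $(t_k)$ is a $Q$-martingale in $[0,1]$. Also $\Delta s_k-t_k\Delta u_k=u_{k+1}\Delta t_k$. The sum therefore equals $u_0\sum_k\E_Q|\Delta t_k|\le u_0K\nu_K(t_0)$.

Now let $(M_k)$ be a martingale in $[0,1]$ with $M_0=t\in(0,1)$; the endpoints are trivial. Orthogonality of increments gives $\sum_k\E[(\Delta M_k)^2]\le t(1-t)$. The first bound on $\nu_K$ follows from the Cauchy--Schwarz inequality.

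For the second, let $\epsilon_k\in\{-1,1\}$ be the sign of $\Delta M_k$, and put $U=\sum_k(\epsilon_k-\E[\epsilon_k|\mathcal F_k])$. Then $\E[M_KU]=\sum_k\E|\Delta M_k|$. Hoeffding's lemma gives $\E[e^{\lambda U}]\le e^{K\lambda^2/2}$. Jensen's inequality under the density $M_K/t\le1/t$ then gives
\[
\exp(\lambda\E[M_KU]/t)\le e^{K\lambda^2/2}/t .
\]
Take $\lambda=\sqrt{2\log(1/t)/K}$.
\end{proof}

For $n$ signs $V=(V_1,\dots,V_n)$ and $t\in[0,1]$, define $f_t(V)$ as follows. It equals $1$ when $\sum_iV_i$ is above a threshold, $0$ when it is below, and a constant in $[0,1]$ at the threshold, these being chosen so that $\E[f_t]=t$. The function $f_t$ is non-decreasing in $t$ and in each $V_i$.

\begin{lemma}\label{lem:thr}
The number $a_n(t)=\E[f_t(V)V_i]$ does not depend on $i$, and $\sqrt n\,a_n(t)\to I(t)$.
\end{lemma}

\begin{proof}
Let $F_n$ be the distribution function of $n^{-1/2}\sum_iV_i$. By symmetry, $\sqrt n\,a_n(t)=\int_{1-t}^1F_n^{-1}(u)\,du$. The central limit theorem and the uniform bound on second moments give convergence to $\int_{1-t}^1\Phi^{-1}(u)\,du=I(t)$.
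\end{proof}

\subsection*{Proof of Theorem \ref{thm:upper}}

(a) Write $p_k=p_{T_k}$ and $q_k=q_{T_k}$. These are martingales, and $0\le q_k\le p_k$ by (A4). Apply Lemma~\ref{lem:var} with $u_k=p_k$ and $s_k=p_k-q_k$, so that $t_0=\rho$. For the ratio rule, $\sigma_{T_k}=1-t_k\in[0,1]$. The variable $\xi$ of Lemma~\ref{lem:bias} for $(T_k,j_{k+1})$ is therefore $-(\Delta s_k-t_k\Delta u_k)$. The two lemmas give \eqref{eq:avg}.

(b) Choose $j_{k+1}$ recursively to maximize $b_{\RR}(T_k,\cdot)$, allowing repetitions. The left side of \eqref{eq:avg} is then the average of $B_{\RR}(T_0),\dots,B_{\RR}(T_{K-1})$. One of these is at most the average.

(c) Let $Z_1,\dots,Z_K$ be signs, and put $\mu_0=p\prod_j(1+Z_j)$ and $\mu_1=(q/p)\mu_0$. Given $|T|<K$, choose $j\notin T$ and $L=1+\gamma Z_j$. Then $\E[L|X]=1$, and the bias of the difference rule is $\gamma\E[Z_j(\mu_0-\mu_1)]=\gamma(p-q)$. The outcomes can be Poisson given $Z$, or Bernoulli if $2^Kp\le1$. \qed

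\subsection*{Proof of Theorem \ref{thm:minimax}}

\paragraph{Part (b):} Let $Z_1,\dots,Z_K$ be signs, with $\mu_0=p$ and $\mu_1=p\{1-f_\rho(Z)\}$. Given $|T|<K$, choose $j\notin T$ and consider the two target populations $L=1\pm\gamma Z_j$. They have the same law of $(X,Y^0)$, so any method returns the same value for both. Their treated means are $q\mp\gamma p\,a_K(\rho)$. Hence $R_K\ge\gamma p\,a_K(\rho)$, and Lemma~\ref{lem:thr} applies.

\paragraph{Part (a):} The limit for the ratio follows from part (b), Theorem~\ref{thm:upper}(b), and \eqref{eq:mz}.

For the other two rules, the variable $\xi$ of Lemma~\ref{lem:bias} is, up to sign, an increment of $p_k-q_k$ or of $q_k$. Both are martingales in $[0,1]$. The recursive choice in the proof of Theorem~\ref{thm:upper}(b) gives
\[
R_K(\RD)\le\gamma\nu_K(p\rho),\qquad R_K(\MT)\le\gamma\nu_K(q).
\]
For the lower bounds, take $K$ signs, $\mu_0=f_p(Z)$, and $L=1+\gamma Z_j$ with $j\notin T$. If $\mu_1=f_p-f_{p\rho}$, the absolute bias of the difference rule is $\gamma a_K(p\rho)$. If $\mu_1=f_q$, the absolute bias of the rule $G_{\MT}$ is $\gamma a_K(q)$. Both populations satisfy (A4) and have the required marginal risks. Lemma~\ref{lem:thr} and \eqref{eq:mz} give the limits.

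Finally, $I''=-1/I<0$ on $(0,1)$ and $I(0)=0$, so $pI(t)<I(pt)$ for $0<t<1$. Take $t=\rho$ and $t=1-\rho$, and use $I(1-\rho)=I(\rho)$.

\paragraph{Part (c):} Put $\theta=q/p$. By continuity, there are $c,\eta>0$ with $[p-\eta,p+\eta]\subset(0,1)$ and the following property. For $y_0$ and $y$ in this interval, $\partial_yG(y_0,\theta y_0,y)-\theta$ has a fixed sign and absolute value at least $c$. Choose $\delta\in(0,1)$ so small that
\begin{equation}\label{eq:delta}
\frac{2c\eta I(1/2)}{\sqrt\delta}\ge\frac{pI(\rho)}{\sqrt{1-\delta}} .
\end{equation}
For large $K$, let $K_1=\lceil\delta K\rceil$ and $K_2=K-K_1$. Take signs $V_i$, $W_j$, and $H_{ij}$ for $i\le K_1$ and $j\le K_2$. Define
\[
\mu_0=p+\eta\{2f_{1/2}(V)-1\},\qquad\mu_1=\mu_0\{1-f_\rho(W)\}.
\]
These satisfy (A4) and have means $p$ and $q$. The $K$ baseline variables are
\[
Z_i=(V_i,H_{i1},\dots,H_{iK_2})\quad(i\le K_1),\qquad
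Z_{K_1+j}=W_j\prod_{i=1}^{K_1}H_{ij}\quad(j\le K_2).
\]
Together they determine $V$ and $W$. Fix $T$ with $|T|<K$.

\emph{Case 1: some $i\le K_1$ is not in $T$.} The signs $H_{i1},\dots,H_{iK_2}$ are then unobserved. The conditional law of $(V,W)$ given $X$ is therefore its conditional law given the included coordinates of $V$. In particular, $W$ is independent of $(X,V)$, and $V_i$ is independent of $X$.

Take $L=1+\gamma V_i$. Then $q_T=\theta p_T$ and $\E[Y^1|X,S=0]=\theta g_T$. Because $\mu_0$ is non-decreasing in $V_i$,
\[
g_T-p_T=\gamma\E[\mu_0V_i|X]\ge0 .
\]
Both $p_T$ and $g_T$ lie in $[p-\eta,p+\eta]$. The error in stratum $X$ is
\[
G(p_T,\theta p_T,g_T)-\theta g_T=\int_{p_T}^{g_T}\{\partial_yG(p_T,\theta p_T,y)-\theta\}\,dy .
\]
It has the same sign in all strata and absolute value at least $c(g_T-p_T)$. The law of $X$ is the same in both populations, so the absolute bias is at least
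\[
c\gamma\E[\mu_0V_i]=2c\eta\gamma\,a_{K_1}(1/2).
\]

\emph{Case 2: $T$ contains $1,\dots,K_1$.} Some index $K_1+j$ is then missing. The sign $W_j$ is a function of $(X,Z_{K_1+j})$ and is independent of $X$. Take $L=1+\gamma W_j$. Because $\mu_0$ is a function of $X$, we have $g_T=p_T$, so the rule predicts $q_T$. Its bias is
\[
\gamma\E[\mu_0f_\rho(W)W_j]=\gamma p\,a_{K_2}(\rho).
\]

Combining the two cases with Lemma~\ref{lem:thr} and \eqref{eq:delta},
\[
\liminf\sqrt KR_K(G)\ge\frac{\gamma pI(\rho)}{\sqrt{1-\delta}}>\gamma pI(\rho).
\]
For an effect measure $m$, the implicit function theorem shows that its rule is continuously differentiable near $(p,q,p)$, with $\partial_yG(p,q,p)=-\partial_{y_0}m/\partial_{y_1}m$. If this equals $q/p$ at every $(p,q)$, then $y_0\,\partial_{y_0}m+y_1\,\partial_{y_1}m=0$. So $m$ is constant on rays through the origin.

\paragraph{Part (d):} Let $\varepsilon=(1-p)2^{-K}$ and $\pi=p/(1-\varepsilon)$. Let $C$ be Bernoulli$(\pi)$, independent of the signs $V_1,\dots,V_K$. With $\theta=q/p$, put
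\[
Z_j=(C,V_j),\qquad\mu_0=C\Big\{1-\varepsilon\prod_j(1+V_j/2)\Big\},\qquad\mu_1=\theta\mu_0 .
\]
The marginal risks are $p$ and $q$.

If $0<|T|<K$, take $L=1+\gamma V_j$ with $j\notin T$. There is no error on $\{C=0\}$. On $\{C=1\}$ we have $1-g_T=(1+\gamma/2)(1-p_T)$ and $1-p_T\le(3/4)^K$. Uniformly in $T$ and $X$, the treated risk in the target thus tends to $\theta$, while the prediction tends to
\[
\frac{\theta}{\theta+(1-\theta)(1+\gamma/2)}<\theta .
\]
Because $\pi\to p$, the absolute bias has a positive limit.

If $T$ is empty, take $L=1+\gamma(C-\pi)$. The control risk in the target tends to $g=p\{1+\gamma(1-p)\}\in(p,1)$, and the treated risk tends to $\theta g$. The function $y\mapsto G_{\OR}(p,q,y)$ is strictly convex and equals $\theta y$ at $0$ and at $p$. It therefore exceeds $\theta g$ at $g$. \qed

\subsection*{Proof of Theorem \ref{thm:switch}}

Let $p_k,q_k,r_k,h_k$ be the conditional expectations given $Z_{T_k}$ of $\mu_0$, $\mu_1$, $(\mu_0-\mu_1)_+$, and $(\mu_1-\mu_0)_+$. Then
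\[
q_k=p_k-r_k+h_k,\qquad0\le r_k\le p_k,\qquad0\le h_k\le1-p_k .
\]
If $h=0$, the bound is Theorem~\ref{thm:upper}, so let $h>0$. The switch rule is affine in $y$, with slope $\sigma_k\in[0,1]$. For $0<p_k<1$, the variable $\xi$ of Lemma~\ref{lem:bias} is
\[
\xi_k=-\Big(\Delta r_k-\frac{r_k}{p_k}\Delta p_k\Big)+\Delta h_k+\kappa_k\Delta p_k,
\qquad\kappa_k=1-\frac{r_k}{p_k}-\sigma_k .
\]
If $p_k\in\{0,1\}$, then $\Delta p_k=0$ and the terms involving it vanish.

If $h_k\le r_k$, then $\kappa_k=-h_k/p_k$. If $h_k>r_k$, then $\kappa_k=-r_k/p_k+(h_k-r_k)/(1-p_k)$. In both cases,
\[
|\kappa_k|\le\frac{\min(h_k,p_k)}{p_k}+\frac{h_k}{1-p_k}
\le\frac{2h_k}{h_k+p_k}+\frac{2h_k}{h_k+1-p_k}.
\]
Let $z_k$ denote either $p_k$ or $1-p_k$. Put $u_k=h_k+z_k$ and $t_k=h_k/u_k$. Then
\[
t_k\Delta z_k=(1-t_k)\Delta h_k-(\Delta h_k-t_k\Delta u_k).
\]
Write $\Lambda=h\sqrt{2K\log(2/h)}$. Lemma~\ref{lem:var} gives $\sum_k\E|\Delta h_k|\le\Lambda$. Because $u_0\le2$, it also gives $\sum_k\E|\Delta h_k-t_k\Delta u_k|\le\Lambda$. Hence $\sum_k\E[t_k|\Delta z_k|]\le2\Lambda$ for each choice of $z_k$, and so $\sum_k\E|\kappa_k\Delta p_k|\le8\Lambda$.

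Applying Lemma~\ref{lem:var} once more, with $s_k=r_k$ and $u_k=p_k$, we obtain
\[
\sum_k\E|\xi_k|\le pK\nu_K(r/p)+9\Lambda .
\]
Lemma~\ref{lem:bias} gives the average bound, and the recursive choice of indices gives the adjustment set. The second form of the bound follows because exchanging the outcome labels leaves the switch rule unchanged.

For the converse, take $K$ signs, $\mu_0=p$, and
\[
\mu_1=p-pf_{r/p}(-Z)+(1-p)f_{h/(1-p)}(Z).
\]
For large $K$ the two threshold functions have disjoint supports, because $r/p+h/(1-p)<1$. The total benefit and harm are then $r$ and $h$. For $j\notin T$, the target populations $L=1\pm\gamma Z_j$ have the same law of $(X,Y^0)$. Their treated means differ by
\[
2\gamma\{p\,a_K(r/p)+(1-p)\,a_K(h/(1-p))\}.
\]
Lemma~\ref{lem:thr} completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:causes}}

Let $Q$ have density $\mu_0/p$ with respect to the law of the causes under control in the trial. For $i,j\notin T$, define
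\[
\alpha_i=\E_Q[\ell_i|X],\qquad m_{ij}=\E_Q[\ell_i\ell_j|X],\qquad c_{ij}=m_{ij}-\alpha_i\alpha_j .
\]
By (B1) and (B2), for $i\ne j$ we have $q_T=p_T(1+\gamma_1\alpha_i)$, $g_T=p_T(1+\gamma_2\alpha_j)$, and
\[
\E[Y^1|X,S=0]=p_T(1+\gamma_1\alpha_i+\gamma_2\alpha_j+\gamma_1\gamma_2m_{ij}).
\]
The errors of the difference and ratio rules are thus $-p_T\gamma_1\gamma_2m_{ij}$ and $-p_T\gamma_1\gamma_2c_{ij}$. Let $\langle\cdot\rangle_k$ denote the average over $(T,i,j)$ as in (B3) and over $X$ drawn from $Q$. Dividing both losses by $p\gamma_1^2\gamma_2^2$, we may take
\[
M_k(\RD)=\langle m_{ij}^2\rangle_k,\qquad M_k(\RR)=\langle c_{ij}^2\rangle_k .
\]
Put $\lambda_k=\langle\alpha_i^2\rangle_k\le1$, an average over $(T,i)$ and $X$ only. Then $\lambda_0=D^2/N$.

Let $\alpha_i'=\E_Q[\ell_i|X,Z_j]$. Then $c_{ij}=\E_Q[(\alpha_i'-\alpha_i)\ell_j|X]$, so $c_{ij}^2\le\E_Q[(\alpha_i'-\alpha_i)^2|X]$. The pair $(T\cup\{j\},i)$ has the distribution that defines $\lambda_{k+1}$. By orthogonality of martingale increments,
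\begin{equation}\label{eq:pin}
M_k(\RR)\le\lambda_{k+1}-\lambda_k .
\end{equation}
In particular, $\lambda_k$ is non-decreasing.

Next, let $n=N-k$ and $\Sigma=\sum_{i\notin T}\alpha_i^2$. The matrix $(c_{ij})_{i,j\notin T}$ is a covariance matrix with $c_{ii}\le1-\alpha_i^2$. With all indices outside $T$,
\begin{align}
\sum_{i\ne j}(m_{ij}^2-c_{ij}^2)
&=2\sum_{i,j}\alpha_i\alpha_jc_{ij}-2\sum_i\alpha_i^2c_{ii}+\Sigma^2-\sum_i\alpha_i^4\notag\\
&\ge\Sigma^2-2\Sigma+\sum_i\alpha_i^4\ \ge\ \Sigma^2-2\Sigma.\label{eq:psd}
\end{align}
The mean of $\Sigma$ is $n\lambda_k$, so Jensen's inequality gives
\begin{equation}\label{eq:gap}
M_k(\RD)-M_k(\RR)\ge\frac{\lambda_k(n\lambda_k-2)}{n-1}.
\end{equation}

\paragraph{Part (a):} This follows from \eqref{eq:gap}, because $n\lambda_k\ge(1-k/N)D^2>2$.

\paragraph{Part (b):} Put $c=1-2/\{(1-t)D^2\}\in(0,1)$. For $k<K$, the right side of \eqref{eq:gap} is at least $c\lambda_k^2$. By \eqref{eq:pin} and $c\lambda_k\le1$,
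\[
\frac{M_k(\RR)}{M_k(\RD)}\le\frac{\Delta\lambda_k}{\Delta\lambda_k+c\lambda_k^2}
\le\frac{\Delta\lambda_k}{c\lambda_k\lambda_{k+1}}
=\frac1c\Big(\frac1{\lambda_k}-\frac1{\lambda_{k+1}}\Big).
\]
The sum over $k<K$ is at most $1/(c\lambda_0)=N/(cD^2)$. Divide by $K$.

\paragraph{Part (c):} In both examples the causes are signs and $\ell_j=Z_j$.

First, let $k=0$ and let $\mu_0$ be the indicator that $\sum_jZ_j=s$, for an attainable value $s$. Then $\alpha_j=s/N$ and $D^2=s^2/N$. The first inequality in \eqref{eq:psd} is an equality, and its value is $D^4(1+1/N)-2D^2$. This is negative when $0<D^2<2N/(N+1)$. The difference is therefore strictly better for values of $D^2$ arbitrarily close to $2$.

Second, let $N$ be even, group the causes in pairs, and let $\mu_0$ be the indicator that every pair contains a $+1$. Under $Q$ the pairs are independent, and each is uniform on three patterns. Hence $D^2=N/9$. At every $k$, the indices $i$ and $j$ form a pair with probability $1/(N-1)$, and then $c_{ij}=-4/9$. Because $M_k(\RD)\le1$,
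\[
\frac{M_k(\RR)}{M_k(\RD)}\ge\frac{16}{81N}=\frac{16}{729D^2}
\]
for every $k\le N-2$. \qed

\end{document}
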